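# An elementary proof that graded basic Morita equivalences preserve the local invariants of block extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coconeţ, Marcus and Todea proved that a graded basic Morita equivalence between block extensions preserves the extended local category, the Külshammer–Puig group extension and the Clifford class. We give a short proof of the full theorem from basic properties of idempotents and Brauer quotients. It includes a proof of Dade's splitting theorem by linear algebra, which uses no classification of endo-permutation modules.

## 1. Introduction

### The theorem

Let $\mathcal O$ be a complete discrete valuation ring with algebraically closed residue field $k$ of characteristic $p$. Let $H$ be a normal subgroup of a finite group $G$, let $\bar G=G/H$, and let $b$ be a $G$-invariant block of $\mathcal OH$. On the $G$-algebra $\mathcal OH$, take defect pointed groups $P_\gamma$ of $G_{\{b\}}$ and $Q_\delta$ of $H_{\{b\}}$, with $Q_\delta\le P_\gamma$ and $Q=P\cap H$. Put
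$$N=N_G(Q_\delta),\qquad E=N/C_H(Q),\qquad \tilde E=N/QC_H(Q).$$
Write $c_g$ for conjugation by $g$. Following [KP, PZ2], the paper [CMT] considers three invariants.

* **The extended local category $\mathcal E$.** Its objects are the local pointed groups $R_\epsilon\le P_\gamma$. The morphisms $R_\epsilon\to T_\rho$ are the pairs $(c_g\colon R\to T,\ \bar g)$ with $g\in G$ and ${}^g(R_\epsilon)\le T_\rho$. In particular, $E=\operatorname{Aut}_{\mathcal E}(Q_\delta)\le \operatorname{Aut}(Q)\times\bar G$.

* **The extension $1\to Z(Q)\to L\to E\to 1$.** It induces the natural action of $E$ on $Z(Q)$. It contains $P$ as a Sylow $p$-subgroup, and over the image of $P$ in $E$ it restricts to $1\to Z(Q)\to P\to P/Z(Q)\to1$. These are its defining properties, and $L$ may be any extension that has them.

* **The Clifford class $[\alpha]\in H^2(\tilde E,k^\times)$.** The block $b_\delta$ of $kC_H(Q)$ determined by $\delta$ has defect group $Z(Q)$ and a unique simple module $V_\delta$. Let $Q$ act trivially on $V_\delta$. Extend the action of $QC_H(Q)$ to a projective representation $\Pi$ of $N$ with $\Pi(mn)=\alpha(m,n)\Pi(m)\Pi(n)$, where $\alpha$ is inflated from $\tilde E$.

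Let $(G',H',b')$ be a second such triple with $G'/H'=\bar G$, and use primes for its data. A *Dade $P$-algebra* here means $S=\operatorname{End}_{\mathcal O}(V)$, for an $\mathcal OP$-lattice $V$, such that $S$ has a basis permuted by $P$-conjugation with at least one fixed element.

We use the definition of a *$\bar G$-graded basic Morita equivalence* given in [CMT, 2.6], which comes from [CM]. A vertex of the identity component of the bimodule identifies $P$ with $P'$, compatibly with the maps to $\bar G$; thus $Q=Q'$. A source gives a Dade $P$-algebra $S$, and there is an embedding of $\bar G$-graded $P$-interior algebras
$$i\,\mathcal OG\,i\longrightarrow S\otimes i'\mathcal OG'i'\qquad(i\in\gamma,\ i'\in\gamma').\tag{$*$}$$
Here $S$ is placed in degree $1$, and $P$ maps diagonally to the tensor product. We use only $(*)$.

**Theorem** ([CMT, Theorem 1.2]). *Suppose that there is a $\bar G$-graded basic Morita equivalence between $b\mathcal OG$ and $b'\mathcal OG'$. Then:*

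**(a)** *There is an isomorphism of categories $\mathcal E\to\mathcal E'$ that preserves the underlying subgroups of $P$ and the pairs $(c_g,\bar g)$. It sends $Q_\delta$ to $Q_{\delta'}$. In particular $E=E'$ and $\tilde E=\tilde E'$.*

**(b)** *The extensions $L$ and $L'$ of $Z(Q)$ by $E$ are isomorphic.*

**(c)** *$[\alpha]=[\alpha']$ in $H^2(\tilde E,k^\times)$.*

### Earlier proofs

For $\bar G=1$, the invariance of the local structure is due to Puig [P4, 7.6]. There are later proofs by Linckelmann for fusion systems [Li, Theorem 9.11.2] and by Huang for Külshammer–Puig classes [H]. In the graded case, automorphism groups and Clifford extensions were treated in [CMT2].

The only proof of the full theorem known to us is that of [CMT]. For (a), it describes morphisms through twisted and shifted bimodules and through homogeneous units. It then invokes graded adaptations of [KP, Lemma 1.17], [P2, Proposition 2.14] and [P4, 7.6.3]. For (b) and (c), it uses the main theorem of [CMT2], which constructs graded Morita equivalences between normalizer algebras. Part (b) also uses the structure theorem for extensions of nilpotent blocks and the uniqueness argument of [PZ2].

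### What is new

The contribution is the proof, which needs none of those results. In particular, it is independent of the structure theorems for nilpotent and inertial blocks that [CMT] treats along the way, and we do not revisit them.

1. One ideal-membership condition detects all morphisms of $\mathcal E$. It gives an inclusion $\mathcal E\subseteq\mathcal E'$ at once, and symmetry gives (a).
2. Part (b) follows from (a) by restriction to a Sylow subgroup.
3. Part (c) follows from an explicit isomorphism of $E$-graded algebras.
4. That isomorphism needs Dade's splitting theorem [D, P1], which we prove. The proofs known to us depend on the classification of endo-permutation modules, at least for abelian $p$-groups (see [La, §11]). Ours uses the Jordan form of one matrix and unique factorization of polynomials.

Several ideas are borrowed. Lemmas 1 and 2 are standard arguments of Dade and Puig; compare [P3, §5]. Lemma 3 is a variant of Puig's description of fusion in source algebras [P2]. Our twisted Brauer quotients are the components of the extended Brauer quotient of [PZ1, CM]. Generic Jordan forms are studied in [W, FPS]. The induction through a central subgroup in Section 4 is the usual one; compare [F, §4.1]. We prove everything we need from these sources.

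## 2. Preliminaries

Reduction modulo $J(\mathcal O)$ maps $(\mathcal OH)^R$ onto $(kH)^R$, with kernel in the radical. It therefore preserves local pointed groups, their inclusions and their conjugation. The embedding $(*)$ also reduces. So **we work over $k$ from now on**.

For a finite $p$-group $R$ and a $kR$-module $Y$, write
$$\operatorname{Br}=\operatorname{Br}_R\colon\ Y^R\longrightarrow Y(R)=Y^R\Big/\sum_{R_0<R}\operatorname{Tr}_{R_0}^R(Y^{R_0}).$$
For idempotents, $j\le e$ means $j=eje$. A *point* of a finite-dimensional algebra $A$ is a conjugacy class of primitive idempotents. If $R$ acts on $A$, a *local point of $R$* is a point of $A^R$ not killed by $\operatorname{Br}_R$. We use the following textbook facts [T].

* **(F1)** The points of $A/I$ correspond to the points of $A$ outside the ideal $I$. The points of $eAe$ correspond to the points of $A$ that meet $eAe$.
* **(F2)** A primitive idempotent in a sum of ideals lies in one of them. It lies in $AeA$ if and only if it has a conjugate $\le e$.
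* **(F3)** If $R$ permutes a basis of $Y$, the fixed basis elements give a basis of $Y(R)$. Direct summands of permutation $kR$-modules are permutation modules.

If $Y'$ is a permutation module and $Y$ is arbitrary, the natural map
$$Y(R)\otimes Y'(R)\longrightarrow (Y\otimes Y')(R)\tag{1}$$
is bijective. Indeed, by additivity we may take $Y'=k[R/R_0]$. The case $R_0=R$ is clear. If $R_0<R$, both sides vanish, because $Y'$ and $Y\otimes Y'$ are induced from $R_0$.

A *graded $P$-algebra* will mean a finite-dimensional $\bar G$-graded algebra $D$ with a homomorphism $P\to D^\times$ sending each $u$ into $D_{\bar u}$. A *corner* of $D$ is $eDe$, for an idempotent $e\in D_1^P$. An *embedding* is an isomorphism onto a corner.

Put $C=i\,kG\,i$ and $C'=i'kG'i'$. The algebras $C_1^P$ and $(C'_1)^P$ are local, with nonzero Brauer quotients. Our hypothesis $(*)$ reads
$$C=e(S\otimes C')e .$$

**Lemma 1.** *Let $S$ be any Dade $P$-algebra and let $R\le P$.*

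(i) *$S(R)$ is a full matrix algebra. Hence $R$ has a unique local point on $S$. Let $s$ belong to it.*

(ii) *There is a bijection $\epsilon\leftrightarrow\epsilon'$ between the local points of $R$ on $S\otimes C'_1$ and on $C'_1$. For each $j'\in\epsilon'$ there is $j\in\epsilon$ with*
$$j\le s\otimes j',\qquad \operatorname{Br}(j)=\operatorname{Br}(s)\otimes \operatorname{Br}(j').$$

*Proof.* (i) Let $X$ be a $P$-stable basis of $S$. The Brauer quotient of $S\otimes S^{\rm op}\cong\operatorname{End}_k(S)$ has as basis the matrix units indexed by $X^R\times X^R$, so it is simple. By (1) it is $S(R)\otimes S(R)^{\rm op}$. Hence $S(R)$ is simple.

(ii) By (1), $(S\otimes C'_1)(R)=S(R)\otimes C'_1(R)$, which is a full matrix algebra over $C'_1(R)$. Tensoring with the rank one idempotent $\operatorname{Br}(s)$ is therefore a bijection on points. Apply (F1), and take for $j$ the unique term in a primitive decomposition of $s\otimes j'$ that is not killed by $\operatorname{Br}$. ∎

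**Lemma 2.** *The hypothesis is symmetric: $C'$ embeds in $S^*\otimes C$, where $S^*$ is the Dade algebra $\operatorname{End}_k(V^*)$.*

*Proof.* The $kP$-module $V^*\otimes V\cong S$ has a trivial direct summand $k$. Let $f\in(S^*\otimes S)^P$ project onto it. In $D=S^*\otimes S\otimes C'$, the corners at $f\otimes1$ and $1\otimes e$ are $C'$ and $S^*\otimes C$. So $f\otimes1$ is primitive in $D_1^P$, and by (1) neither idempotent is killed by $\operatorname{Br}_P$.

By Lemma 1 for the Dade algebra $S^*\otimes S$, the group $P$ has only one local point on $D_1$. Hence some $(D_1^P)^\times$-conjugate of $f\otimes 1$ is $\le 1\otimes e$. This conjugation preserves the grading and the image of $P$, so it gives the embedding. ∎

## 3. Proof of (a) and (b)

A *label* on $R\le P$ is a pair $x=(\varphi,\bar g)$, where $\varphi\colon R\to P$ is an injective homomorphism, $\bar g\in\bar G$, and $\overline{\varphi(u)}=\bar g\bar u\bar g^{-1}$ for all $u\in R$. Its inverse $x^{-1}=(\varphi^{-1},\bar g^{-1})$ is a label on $\varphi(R)$.

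Given a graded $P$-algebra $D$, let $R$ act on $D_{\bar g}$ by $a\mapsto\varphi(u)au^{-1}$. Write $D^x$ for the fixed points and $D(x)$ for the Brauer quotient. If $y$ is a label on $\varphi(R)$, multiplication induces a map $D(y)\times D(x)\to D(yx)$, since a fixed element times a relative trace is a relative trace. Define $S^\varphi$ and $S(\varphi)$ in the same way, with no grading. By (F3) and (1),
$$(kG)(x)=\operatorname{span}\{h\in G:(c_h|_R,\bar h)=x\},\qquad (S\otimes C')(x)=S(\varphi)\otimes C'(x).\tag{2}$$
Both identifications respect multiplication. In the second, (1) applies because $C'_{\bar g}$ is a direct summand of the permutation module $(kG')_{\bar g}$.

Let $R_\epsilon$ and $T_\rho$ be local pointed groups on $D_1$, with $R,T\le P$, and take $j\in\epsilon$ and $l\in\rho$. Call a label $x$ on $R$ a *$D$-arrow* $R_\epsilon\to T_\rho$ if $\varphi(R)\le T$ and
$$j\in D^{x^{-1}}\,l\,D^{x}.\tag{3}$$
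The right side denotes the linear span of the products. It is an ideal of $D_1^R$ that does not depend on $l\in\rho$, so (3) depends only on the two points. Multiplying on both sides by $j$ shows that (3) is unchanged if $D$ is replaced by a corner containing $j$ and $l$. Since $\operatorname{Br}_R(j)\ne0$, (F2) shows that (3) is equivalent to
$$\operatorname{Br}_R(j)\in D(x^{-1})\,\operatorname{Br}_{\varphi(R)}(l)\,D(x).\tag{4}$$

**Lemma 3.** *The objects of $\mathcal E$ are the local pointed groups on $C_1$, and its morphisms are the $C$-arrows. Moreover, $\delta$ is the only local point of $Q$ on $C_1$.*

*Proof.* The claim about objects is (F1). Since $C$ is a corner of $kG$, we may compute arrows in $D=kG$.

If $x$ is not of the form $(c_g,\bar g)$ with $g\in G$, then $D(x)=0$ and (4) fails. If $x=(c_g,\bar g)$, then $D^x=g(kH)^R$ and $D^{x^{-1}}=(kH)^Rg^{-1}$. So (3) says that $j$ lies in the ideal of $(kH)^R$ generated by $g^{-1}lg$. By (F2), this means ${}^g(R_\epsilon)\le T_\rho$.

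Finally, $\operatorname{Br}_Q$ maps $(kH)^P$ onto $(kC_H(Q))^P$. So $\operatorname{Br}_Q(i)$ is primitive there, and it lies under the sum of one $P$-orbit of blocks of $kC_H(Q)$. Since $\operatorname{Br}_P(i)\neq0$, this orbit is a single block. That block is $b_\delta$, because $Q_\delta\le P_\gamma$. It has only one simple module, hence only one point. ∎

**Proof of (a).** Put $D=S\otimes C'$. A local point $\epsilon$ of $R$ on the corner $C_1$ is a local point on $D_1$, so Lemma 1 assigns to it a local point $\epsilon'$ on $C'_1$. This map on objects is injective.

Let $x\colon R_\epsilon\to T_\rho$ be a morphism of $\mathcal E$, and hence a $D$-arrow. Take $j'\in\epsilon'$ and $l'\in\rho'$, and choose $j,l\in D_1$ as in Lemma 1. Since $l\le1\otimes l'$, we have $j\in D^{x^{-1}}(1\otimes l')D^x$. Applying $\operatorname{Br}_R$ and (2) gives
$$\operatorname{Br}_R(s)\otimes\operatorname{Br}_R(j')\ \in\ S(R)\otimes\Big(C'(x^{-1})\operatorname{Br}_{\varphi(R)}(l')\,C'(x)\Big).$$
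As $\operatorname{Br}_R(s)\ne0$, condition (4) holds in $C'$. So $x$ is a morphism $R_{\epsilon'}\to T_{\rho'}$ of $\mathcal E'$.

We have obtained a functor $\mathcal E\to\mathcal E'$ that is injective on objects and on morphisms. By Lemma 2 there is also such a functor $\mathcal E'\to\mathcal E$. Both categories are finite, so our functor is an isomorphism.

By the last part of Lemma 3, it sends $Q_\delta$ to $Q_{\delta'}$. Thus $E=E'$ as subgroups of $\operatorname{Aut}(Q)\times\bar G$. The two maps $P\to E$ agree, since both are $u\mapsto(c_u,\bar u)$. Factoring out the image of $Q$ gives $\tilde E=\tilde E'$. ∎

**Proof of (b).** By (a), the classes of $L$ and $L'$ lie in the same group $H^2(E,Z(Q))$. On the Sylow $p$-subgroup $P/Z(Q)$ of $E$, both restrict to the class of $P$. Restriction followed by corestriction is multiplication by the index, which is prime to $p$. Since $Z(Q)$ is a $p$-group, restriction is injective, and the two classes are equal. ∎

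## 4. Dade's splitting theorem

**Proposition 4** (Dade). *Let $R$ be a finite $p$-subgroup of $GL(V)$. Suppose that $R$ permutes by conjugation a basis $X$ of $S=\operatorname{End}_k(V)$ and fixes exactly one element of $X$. Put $\Gamma=N_{GL(V)}(R)$. Then there is a homomorphism $\lambda\colon\Gamma\to k^\times$ that is the identity on scalars.*

We first explain how the proposition is used, both in its own induction step and in Section 5.

**Normalized lifts.** Let $S=\operatorname{End}_k(V)$ be any Dade $R$-algebra. Take $s$ as in Lemma 1(i), and put $S_0=sSs=\operatorname{End}_k(sV)$. Then $S_0^R$ is local and $S_0(R)=k$. By (F3), the image of $R$ in $S_0^\times$ satisfies the hypothesis of the proposition. Suppose that $\lambda$ has been found for this image.

Call $a\in S_0^\times$ a *lift* of $\varphi\in\operatorname{Aut}(R)$ if $au=\varphi(u)a$ for all $u\in R$. Call it *normalized* if $\lambda(a)=1$. Any lift can be normalized by scaling, and a product of normalized lifts is a normalized lift of the product. Moreover,
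$$\text{two normalized lifts of $\varphi$ differ by a factor $c\in(S_0^R)^\times$ with $\operatorname{Br}_R(c)=1$.}\tag{5}$$
Indeed, $c$ is a scalar $\mu$ times a unipotent element. The latter has $p$-power order, so $\operatorname{Br}_R(c)=\mu=\lambda(c)=1$.

*Proof of Proposition 4.* Steps 1–3 treat the case where $R$ is elementary abelian. Take indeterminates $t_z$ for $z\in R$. Let $k[t]$ be the polynomial ring in them and $K$ its field of fractions. Put
$$\theta=\sum_{z\in R}t_z(z-1)\in KR,\qquad\text{so that }\theta^p=0 .$$
Call a nilpotent Jordan block *short* if its size is less than $p$. Consider two operators on $K\otimes S$:
$$\Theta(a)=\sum_z t_z(zaz^{-1}-a),\qquad \Delta(a)=\theta a-a\theta=\sum_z t_z(za-az).$$
Both have zero $p$-th power.

*Step 1: $\Theta$ has exactly one short block.* The fixed element of $X$ contributes a block of size $1$. Let $\Omega$ be any other $R$-orbit in $X$. Since $R$ is abelian, some $z\in R$ moves every point of $\Omega$.

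Set $t_z=1$ and the other variables equal to $0$. On the span of $\Omega$, this turns $\Theta^{p-1}$ into the action of $1+z+\dots+z^{p-1}$, which has rank $|\Omega|/p$. Specialization cannot increase rank. So all blocks of $\Theta$ on this span have size $p$.

*Step 2: $\theta$ has exactly one short block on $K\otimes V$.* Define a degree-preserving $k$-linear bijection $\sigma$ of $S[t]=k[t]\otimes S$ by
$$\sigma(t_{z_1}\cdots t_{z_n}\,a)=t_{z_1}\cdots t_{z_n}\,a\,z_1\cdots z_n\qquad(a\in S).$$
For $w,z\in R$ we have $(zaz^{-1}-a)zw=z(aw)-(aw)z$. This says that $\sigma\Theta=\Delta\sigma$.

Hence, for each $r$, the graded $k[t]$-modules $\Theta^rS[t]$ and $\Delta^rS[t]$ have the same dimension in each degree. The rank of a finitely generated graded $k[t]$-module $M$ is $\lim_n \dim M_n/\dim k[t]_n$. So $\Theta^r$ and $\Delta^r$ have the same rank over $K$. Thus $\Delta$ has the same Jordan form as $\Theta$, with exactly one short block.

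Decompose $K\otimes V$ into Jordan blocks $J_m$ for $\theta$. The decomposition $K\otimes S=\bigoplus_{m,n}\operatorname{Hom}_K(J_m,J_n)$ is $\Delta$-stable. If $J_m$ is short, then $\operatorname{End}_K(J_m)$ has dimension prime to $p$, so it contains a short block of $\Delta$. Hence at most one $J_m$ is short. At least one is, since $(\dim V)^2=|X|\equiv1 \pmod p$. Counting all blocks, and then those of size $p$, gives
$$\dim_K\ker\theta-\dim_K\operatorname{im}\theta^{p-1}=1.\tag{6}$$

*Step 3: construction of $\lambda$.* Let $g\in\Gamma$ act on $K$ by $t_z\mapsto t_{gzg^{-1}}$, and diagonally on $K\otimes V$. This action is $k$-linear and commutes with $\theta$.

Let $Y\subseteq K\otimes V$ be a $\Gamma$-stable $K$-subspace of dimension $d$. By unique factorization in $k[t]$, the line $\bigwedge^dY\subseteq K\otimes\bigwedge^dV$ has a generator $y$ whose coordinates, in a basis of $\bigwedge^dV$, are polynomials with no common factor. Such a generator is unique up to $k^\times$.

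An element $g\in\Gamma$ permutes the variables and applies an invertible constant matrix, so $gy$ is another such generator. Thus $gy=\chi_Y(g)y$ for a homomorphism $\chi_Y\colon\Gamma\to k^\times$. For a scalar $\mu$ we have $\chi_Y(\mu)=\mu^d$. By (6), we may take
$$\lambda=\chi_{\ker\theta}\,/\,\chi_{\operatorname{im}\theta^{p-1}}.$$

*Step 4: arbitrary $R$.* We use induction on $|R|$, and may assume $R\neq1$. The subgroup $Z=\{z\in Z(R):z^p=1\}$ is nontrivial, elementary abelian and normal in $\Gamma$. Take $s$ in the local point of $Z$ on $S$. By Lemma 1(i),
$$S(Z)=\operatorname{End}_k(U),\qquad\text{where } U=S(Z)\operatorname{Br}_Z(s)=(Ss)(Z).$$
By Steps 1–3, lifts in $sSs$ of automorphisms of $Z$ can be normalized.

Let $g\in\Gamma$. Since the local point is unique, $gsg^{-1}=csc^{-1}$ for some $c\in(S^Z)^\times$. Then $c^{-1}gs$ is a lift of $c_g|_Z$. Choose a normalized lift $g_0$ of $c_g|_Z$, and define $\pi(g)\in GL(U)$ by
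$$\pi(g)\operatorname{Br}_Z(f)=\operatorname{Br}_Z(g\,f\,g_0^{-1})\qquad(f\in S^Zs).$$
The map $f\mapsto gfg_0^{-1}$ normalizes the action of $Z$ on $Ss$, so it does pass to the Brauer quotient. By (5), $\pi(g)$ does not depend on $g_0$. Hence $\pi$ is a homomorphism.

The map $\pi$ is the identity on scalars, for which we may take $g_0=s$. It is trivial on $Z$, since for $z\in Z$ the lift $zs$ has $p$-power order and so is normalized. By its definition,
$$\pi(g)\operatorname{Br}_Z(a)\pi(g)^{-1}=\operatorname{Br}_Z(gag^{-1})\qquad(a\in S^Z).$$
So $\pi(R)$ permutes the basis $\operatorname{Br}_Z(X^Z)$ of $\operatorname{End}_k(U)$ with exactly one fixed element. As $|\pi(R)|<|R|$, induction gives a homomorphism $\lambda_U$ on $N_{GL(U)}(\pi(R))$. Take $\lambda=\lambda_U\circ\pi$. ∎

## 5. Proof of (c)

Let $S$ again be the Dade algebra in $(*)$. The elements of $E=E'$ are labels on $Q$. For a graded $P$-algebra $D$ and an idempotent $j\in D_1^Q$, form the $E$-graded algebra
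$$\Lambda(D,j)=\bigoplus_{x\in E}\operatorname{Br}_Q(j)\,D(x)\operatorname{Br}_Q(j).$$
Up to graded isomorphism, it is unchanged if $j$ is conjugated by a unit of $D_1^Q$, or if $D$ is replaced by a corner containing $j$. Put $\Lambda=\Lambda(kG,j)$ with $j\in\delta$, and $\Lambda'=\Lambda(kG',j')$ with $j'\in\delta'$. We show that $\Lambda$ determines $[\alpha]$, and that $\Lambda\cong\Lambda'$.

**The graded algebra $\Lambda$ determines $[\alpha]$.** By (2), $\Lambda=\operatorname{Br}(j)\,kN\operatorname{Br}(j)$. Inflate $\alpha$ to $E$, and let $k_\alpha E$ be the twisted group algebra, with basis $(v_x)$ and $v_xv_y=\alpha(x,y)v_{xy}$. The map
$$kN\longrightarrow\operatorname{End}_k(V_\delta)\otimes k_\alpha E,\qquad n\longmapsto\Pi(n)\otimes v_{nC_H(Q)},$$
is a homomorphism of $E$-graded algebras. It is surjective because $V_\delta$ is a simple $kC_H(Q)$-module. Since $\operatorname{Br}(j)$ has rank one on $V_\delta$, we obtain a graded surjection $\Lambda\to k_\alpha E$.

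Suppose that $a\in\Lambda_x$ has nonzero image. Choose $a'\in\Lambda_{x^{-1}}$ with nonzero image. Then $a'a$ is a unit of the local algebra $\Lambda_1$, so $a$ is a unit. Consequently, every $\Lambda_x$ contains a unit, and $k_\alpha E$ is the quotient of $\Lambda$ by the span of its homogeneous non-units.

So $\Lambda$ determines the inflation of $[\alpha]$ to $E$. The kernel of $E\to\tilde E$ is a $p$-group and has no nontrivial homomorphism to $k^\times$. By the inflation–restriction sequence, $H^2(\tilde E,k^\times)\to H^2(E,k^\times)$ is injective. Hence $\Lambda$ determines $[\alpha]$. In the same way, $\Lambda'$ determines $[\alpha']$.

**The graded algebras $\Lambda$ and $\Lambda'$ are isomorphic.** Since $C$ is a corner of both $kG$ and $S\otimes C'$, we may compute $\Lambda$ in $S\otimes C'$, using the idempotent from Lemma 1(ii). With $S_0=sSs$, formula (2) gives
$$\Lambda\cong\bigoplus_{x=(\varphi,\bar g)\in E}S_0(\varphi)\otimes\Lambda'_x .$$
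Since $\Lambda_x$ contains a unit, $S_0(\varphi^{-1})S_0(\varphi)\neq0$. So there are $a\in S_0^\varphi$ and $a'\in S_0^{\varphi^{-1}}$ with $\operatorname{Br}_Q(a'a)\ne0$ in $S_0(Q)=k$. As $S_0^Q$ is local, $a'a$ is invertible. Thus $a$ is a lift of $\varphi$.

Using Proposition 4, choose a normalized lift $a_x$ for each $x\in E$. Left multiplication by $a_x$ induces a bijection $k=S_0(Q)\to S_0(\varphi)$, so $\operatorname{Br}(a_x)$ is a basis of $S_0(\varphi)$. By (5),
$$\operatorname{Br}(a_x)\operatorname{Br}(a_y)=\operatorname{Br}(a_{xy}).$$
Therefore
$$\Lambda'\longrightarrow\Lambda,\qquad w\longmapsto\operatorname{Br}(a_x)\otimes w\quad(w\in\Lambda'_x),$$
is an isomorphism of $E$-graded algebras. Hence $[\alpha]=[\alpha']$, and the theorem is proved. ∎
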